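\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BW}{\mathcal{B}^{\{M_p\}}_{\mathcal{W}}}
\newcommand{\BV}{\mathcal{B}^{(M_p)}_{\mathcal{V}}}
\newcommand{\OB}{\mathcal{O}_C^{(M_p),(A_p)}}
\newcommand{\OR}{\mathcal{O}_C^{\{M_p\},\{A_p\}}}
\newcommand{\SB}{\mathcal{S}^{(M_p)}_{(A_p)}}
\newcommand{\SR}{\mathcal{S}^{\{M_p\}}_{\{A_p\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Completeness of weighted inductive limits]{Exact completeness criteria for weighted inductive limits of spaces of ultradifferentiable functions}
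\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the completeness of the weighted $(LF)$-spaces of ultradifferentiable functions of Debrouwere and Vindas for every log-convex weight sequence. The weight system is only required to admit a window; in the non-quasianalytic case this is their translation condition. The criteria are new variants of $(DN)$ and $(\Omega)$ that depend on the weight sequence, and they reduce to $(DN)$ and $(\Omega)$ exactly when it satisfies $(M.2)^*$. For no quasianalytic sequence can the window be replaced by the translation condition. We then decide when the dual spaces are ultrabornological, in particular for spaces of convolutors of Gelfand-Shilov spaces.
\end{abstract}
\maketitle

\section{Introduction}
Whether a weighted $(LF)$-space of functions is complete depends on how its two scales of seminorms interact. The classical example is Schwartz' space $\mathcal{O}_C$, whose study goes back to Grothendieck \cite{Gr}. Debrouwere and Vindas \cite{DV} considered its ultradifferentiable counterparts $\BW$ and $\BV$, defined by a weight sequence $M_p$ and by an increasing weight system $\W=(w_N)_N$ or a decreasing one $\V=(v_n)_n$. They proved that these spaces are complete if $\W$ satisfies $(DN)$ and $\V$ satisfies $(\Omega)$, respectively. They obtained the converse under a mild translation condition on the weights, provided that $M_p$ is log-convex $(M.1)$, of moderate growth $(M.2)$, and strongly non-quasianalytic $(M.3)$. The last two hypotheses enter through a sequence space representation of spaces of compactly supported functions.

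In the first part of this article we solve the problem for every log-convex sequence. The answer involves the quotients $m_p=M_p/M_{p-1}$. For $H>1$ put
$$
G_H=\{(p,q)\in\Z_+^2 : m_p\geq Hm_q\}.
$$
We show that $\BW$ is complete if and only if
\begin{equation}\tag*{$(DN)_M$}
\begin{gathered}
\exists N\,\exists H>1\,\forall L\,\exists K\,\exists C>0\,\forall (p,q)\in G_H:\\
w_L\leq C\,(H^pw_N+2^{-q}w_K),
\end{gathered}
\end{equation}
and that $\BV$ is complete if and only if
\begin{equation}\tag*{$(\Omega)_M$}
\begin{gathered}
\forall n\,\exists l>n\,\forall k>l\,\forall L\geq1\,\exists H>1\,\exists C>0\,\forall (p,q)\in G_H:\\
v_l\leq C\,(L^{-q}v_n+H^pv_k).
\end{gathered}
\end{equation}
These are Theorems \ref{main-R} and \ref{main-B}. Their only further hypothesis is that the weight system admits a \emph{window}, that is, a function whose translates have the norms predicted by the weights. For non-quasianalytic $M_p$ this is equivalent to the translation condition of \cite{DV}. For quasianalytic $M_p$ it holds, for instance, whenever the weight system is moderate and the space is non-trivial.

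We also find the exact range of validity of the original statements. The new conditions coincide with $(DN)$ and $(\Omega)$ if and only if $M_p$ satisfies $(M.2)^*$. The converse implications of \cite{DV}, with their translation condition, hold if and only if $M_p$ is non-quasianalytic and satisfies $(M.2)^*$ (Corollary \ref{optimal}). We give no criterion for weight systems without a window. Proposition \ref{ex-qa} shows that, for every quasianalytic $M_p$, the conditions $(DN)_M$ and $(\Omega)_M$ cease to be necessary for such systems.

The second part concerns the duals. The same conditions characterize when they are ultrabornological or barrelled. For the convolutor spaces of the Gelfand-Shilov spaces $\SB$ and $\SR$ they become two explicit comparisons between the quotients of $M_p$ and $A_p$. This classifies all pairs of sequences admitted in \cite[Sect.\ 4]{DV}.

The closest later work is that of Debrouwere and Neyt \cite{DN1,DN2,DN3} on the related $(PLB)$-spaces of multipliers. It includes the quasianalytic case, but smoothness is measured there by a Braun-Meise-Taylor weight function. For weight sequences this corresponds to assuming both $(M.2)$ and $(M.2)^*$ \cite{BMM}, and the resulting criteria involve the weight system alone. We also mention \cite{DV2} for the smooth case and \cite{AM} for the space $\mathcal{O}_{C,\omega}$. Our necessity proof passes, as in \cite{DN2}, from a $(wQ)$-type estimate to an inequality between weights on the time-frequency plane, of the same form as Vogt's condition $(S_2^*)$ \cite{Vogt87}. Sufficiency needs a different idea. The proof in \cite{DV} treats each derivative separately, whereas $(DN)_M$ and $(\Omega)_M$ suffice only because derivatives of different orders constrain each other. We exploit this through a weighted inequality of Kolmogorov-Gorny type (cf.\ \cite{Gorny,Kol}) that requires neither cut-off functions nor growth conditions on $M_p$.

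Section \ref{sect-prel} fixes the notation, states the results that we quote, and introduces windows. Section \ref{sect-main} contains the completeness theorems, the examples showing their optimality, and the application to the spaces $\mathcal{O}_C$. The duals are treated in Section \ref{sect-dual}.

\section{Preliminaries}\label{sect-prel}
\subsection{Weight sequences}
Throughout, a \emph{weight sequence} is a sequence $(M_p)_{p\in\N}$ of positive numbers whose quotients $m_p$, $p\geq1$, are non-decreasing and tend to infinity. Thus $(M.1)$ is always assumed. We normalize $M_0=1$, so that $M_pM_q\leq M_{p+q}$ and $M_p\leq m_p^p$, and we write $M_\alpha=M_{|\alpha|}$. The sequence is \emph{quasianalytic} if $\sum_p1/m_p=\infty$. The following conditions are imposed only where stated:
\begin{itemize}
\item[$(M.2)$] $M_{p+q}\leq C_0H_0^{p+q}M_pM_q$ for all $p,q\in\N$ and some $C_0,H_0\geq1$.
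\item[$(M.2)^*$] $2m_p\leq m_{Qp}$ for all $p\geq1$ and some $Q\in\Z_+$.
\end{itemize}
Note that $(p,q)\in G_H$ implies $p>q$, and that for each $q\geq 1$ there is $p$ with $(p,q)\in G_H$.

Let $M(t)=\sup_p\log(t^p/M_p)$ and $m(t)=\#\{p\geq1:m_p\leq t\}$ for $t\geq0$. On $\R^d$ we put $M(x)=M(|x|)$. Then $M(t)=\int_0^tm(s)s^{-1}\,{\rm d}s$, see \cite[Sect.\ 3]{Komatsu}, and
\begin{equation}\label{attained}
e^{M(t)}=t^{m(t)}/M_{m(t)},\qquad e^{M(m_p)}=m_p^p/M_p .
\end{equation}
The integral formula gives, for $0<s\leq t$,
\begin{equation}\label{incr}
\begin{aligned}
M(t)-M(s)&\geq q\log(t/s)&&\text{if } m_q\leq s,\\
M(t)-M(s)&\leq p\log(t/s)&&\text{if } t\leq m_{p+1}.
\end{aligned}
\end{equation}
For a second weight sequence $A_p$ the symbols $a_p$, $a(t)$, $A(t)$ have the analogous meaning.

\subsection{Weighted $(LF)$-spaces and their regularity}
For $h>0$, a positive function $w$ on $\R^d$, and $\varphi\in C^\infty(\R^d)$ we set
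$$
\|\varphi\|_{h,w}=\sup_{\alpha\in\N^d}\sup_{x\in\R^d}\frac{h^{|\alpha|}|\varphi^{(\alpha)}(x)|w(x)}{M_\alpha}.
$$
A \emph{weight system} is a pointwise monotone sequence of positive continuous functions on $\R^d$. The letters $\W=(w_N)_N$ and $\V=(v_n)_n$ always denote an increasing and a decreasing one. The spaces $\BW$ and $\BV$ are the inductive limits of the Fr\'echet spaces
$$
\{\varphi:\|\varphi\|_{1/n,w_N}<\infty\text{ for all }N\}\quad\text{and}\quad\{\varphi:\|\varphi\|_{N,v_n}<\infty\text{ for all }N\geq 1\},
$$
respectively, as $n\to\infty$. The conditions used in \cite{DV} are
\begin{align*}
(DN):&\quad\exists N\,\forall L>N\,\exists K>L\,\exists C>0:\ w_L^2\leq Cw_Nw_K,\\
(\Omega):&\quad\forall n\,\exists l>n\,\forall k>l\,\exists\theta\in(0,1)\,\exists C>0:\ v_l\leq Cv_n^{1-\theta}v_k^\theta,
\end{align*}
together with the \emph{translation condition}. For $\W$ and $\V$, respectively, the latter reads
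\begin{align*}
&\forall N\,\exists N'\geq N\,\exists C>0\,\forall x\in\R^d\,\forall t\in[-1,1]^d:\ w_N(x+t)\leq Cw_{N'}(x),\\
&\forall n\,\exists n'\geq n\,\exists C>0\,\forall x\in\R^d\,\forall t\in[-1,1]^d:\ v_{n'}(x+t)\leq Cv_n(x).
\end{align*}

Let $E=\varinjlim E_n$ be an $(LF)$-space, and let $(|\cdot|_{n,N})_N$ be an increasing fundamental sequence of seminorms of $E_n$. The space $E$ is \emph{regular} if each bounded set is bounded in some $E_n$. It is \emph{boundedly retractive} if each bounded set lies in a step $E_n$ that induces on it the same topology as $E$. It satisfies $(wQ)$ if
$$
\forall n\,\exists l>n\,\exists N\,\forall k>l\,\forall L\,\exists K\,\exists C>0\,\forall e\in E_n:\ |e|_{l,L}\leq C(|e|_{n,N}+|e|_{k,K}).
$$
It is enough to check this for large $n$. Finally, $\V$ is \emph{regularly decreasing} if for each $n$ there is $l\geq n$ such that, for all $k>l$ and $Y\subseteq\R^d$, $\inf_Yv_l/v_n>0$ implies $\inf_Yv_k/v_n>0$. We use the following results, which rest on the work of Vogt \cite{Vogt92} and Wengenroth \cite[Chap.\ 6]{Wen}. Statement numbers of \cite{DV} refer to the preprint of October 2017.

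\begin{theorem}[{\cite[Thms.\ 3.6 and 3.7]{DV}}]\label{known}
Let $E=\BW$ or $E=\BV$.
\begin{itemize}
\item[$(a)$] Boundedly retractive $\Rightarrow$ complete $\Rightarrow$ regular $\Rightarrow$ $(wQ)$.
\item[$(b)$] $(wQ)$ implies that $E$ is boundedly retractive, provided that in the second case $\V$ is regularly decreasing.
\item[$(c)$] $E$ is complete if $\W$ satisfies $(DN)$, respectively if $\V$ satisfies $(\Omega)$.
\end{itemize}
\end{theorem}

\subsection{Windows}
Write $T_x\psi=\psi(\cdot-x)$. A function $\psi\in C^\infty(\R^d)$ with $\psi(0)=1$ is called a \emph{window} for $\W$ if
\begin{equation}\label{win-R}
\exists h_0>0\,\forall N\,\exists N'\geq N\,\exists C>0\,\forall x:\ \|T_x\psi\|_{h_0,w_N}\leq Cw_{N'}(x),
\end{equation}
and a window for $\V$ if
\begin{equation}\label{win-B}
\forall n\,\exists n'\geq n\,\forall h>0\,\exists C>0\,\forall x:\ \|T_x\psi\|_{h,v_{n'}}\leq Cv_n(x).
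\end{equation}
A window is a non-zero element of the corresponding space. Since it is bounded away from zero near the origin, its existence implies the translation condition, by iteration over short steps.

The Gelfand-Shilov space $\SB$ (respectively $\SR$) consists of the $\varphi$ with $\|\varphi\|_{h,e^{A(h\,\cdot)}}<\infty$ for all (respectively some) $h>0$. Both spaces are translation invariant, because
\begin{equation}\label{subadd}
A(x+t)\leq A(2x)+A(2t).
\end{equation}

\begin{lemma}\label{windows}
A window exists in each of the following cases.
\begin{itemize}
\item[$(a)$] $M_p$ is non-quasianalytic and the translation condition holds.
\item[$(b)$] $\SR\neq\{0\}$ and $\forall N\,\forall\lambda>0\,\exists N',C:\ w_N(x+t)\leq Cw_{N'}(x)e^{A(\lambda t)}$. Likewise, $\SB\neq\{0\}$ and $\forall n\,\exists\lambda,n',C:\ v_{n'}(x+t)\leq Cv_n(x)e^{A(\lambda t)}$.
\item[$(c)$] $\BW\neq\{0\}$ and $\forall N\,\exists N',C:\ w_N(x+t)\leq Cw_{N'}(x)w_{N'}(t)$. Likewise, $\BV\neq\{0\}$ and $\forall n\,\exists n',C:\ v_{n'}(x+t)\leq Cv_n(x)v_n(t)$.
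\item[$(d)$] Each weight $u$ of the system satisfies $u(x+t)\leq(1+|t|)^su(x)$ for some $s>0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $u(x+t)\leq\tilde u(x)\rho(t)$, then $\|T_x\psi\|_{h,u}\leq\tilde u(x)\|\psi\|_{h,\rho}$. In $(a)$ take $\psi$ of class $(M_p)$ with support in $[-1,1]^d$ and $\psi(0)=1$ \cite[Thm.\ 4.2]{Komatsu}. In $(b)$ and $(c)$ the non-trivial space is translation invariant, so it contains $\psi$ with $\psi(0)=1$. (For $\V$ it suffices to verify \eqref{win-B} for large $n$.) In $(d)$ take a Schwartz function $\psi$ with $\psi(0)=1$ and compactly supported Fourier transform. Then $(1+|t|)^s|\psi^{(\alpha)}(t)|\leq C_sb^{|\alpha|}$ for some $b>0$, so
\begin{equation}\label{bandlim}
\|\psi\|_{h,(1+|\cdot|)^s}<\infty,\qquad h,s>0,
\end{equation}
whatever the weight sequence is.
\end{proof}
The inequalities in $(b)$ are the admissibility conditions of \cite[Sect.\ 4]{DV}. Those in $(c)$ are what we called moderate weight systems in the introduction.

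\section{The spaces $\BW$ and $\BV$}\label{sect-main}
\subsection{The conditions $(DN)_M$ and $(\Omega)_M$}
Suppose that $(DN)_M$ holds. We may apply it again with $K$ in place of $L$ and substitute the result. Repeating this, we obtain, with the same $N$ and $H$,
\begin{equation}\label{iter}
\forall L\,\forall\varepsilon\in(0,1)\,\exists K>L\,\exists C>0\,\forall(p,q)\in G_H:\ w_L\leq C(H^pw_N+\varepsilon^qw_K).
\end{equation}
We first rewrite both conditions in terms of a frequency variable.

\begin{lemma}\label{phase}
Condition $(DN)_M$ is equivalent to
\begin{equation}\label{PR}
\begin{gathered}
\exists N\,\exists H>1\,\forall L\,\forall\varepsilon\in(0,1)\,\exists K\,\exists C>0\,\forall t\geq0:\\
w_Le^{M(t)}\leq C\big(w_Ne^{M(Ht)}+w_Ke^{M(\varepsilon t)}\big),
\end{gathered}
\end{equation}
and $(\Omega)_M$ is equivalent to
\begin{equation}\label{PB}
\begin{gathered}
\forall n\,\exists l>n\,\forall k>l\,\forall L\geq1\,\exists K>L\,\exists C>0\,\forall t\geq0:\\
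v_le^{M(Lt)}\leq C\big(v_ne^{M(t)}+v_ke^{M(Kt)}\big).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
All estimates below come from \eqref{incr}.

Assume \eqref{PR}. For $(p,q)\in G_{2H}$ take $\varepsilon=1/2$ and $t=2m_q$. Then $M(t)-M(t/2)\geq q\log2$. Since $Ht\leq m_p$, also $M(Ht)-M(t)\leq p\log H$. This gives $(DN)_M$ with the constant $2H$.

Conversely, assume \eqref{iter}. For $t<m_1$ we have $M(t)=0$, and $w_L\leq w_K$ suffices. For $t\geq m_1$ put $q=m(t)$ and $p=m(Ht)+1$. Then $(p,q)\in G_H$ and
$$
\varepsilon^q\leq e^{M(\varepsilon t)-M(t)},\qquad H^{p}\leq He^{M(H^2t)-M(Ht)}\leq He^{M(H^2t)-M(t)}.
$$
Hence \eqref{PR} holds with the constant $H^2$.

Assume \eqref{PB}. For $(p,q)\in G_K$ take $t=m_q$. Then $M(Lt)-M(t)\geq q\log L$ and $M(Kt)-M(Lt)\leq p\log K$, so $(\Omega)_M$ holds with $H=K$.

Conversely, assume $(\Omega)_M$. For $Lt<m_1$ the inequality $v_l\leq v_n$ suffices. Otherwise put $q=m(Lt)$ and $p=m(HLt)+1$. Then $(p,q)\in G_H$ and
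$$
L^{-q}\leq e^{M(t)-M(Lt)},\qquad H^p\leq He^{M(H^2Lt)-M(Lt)}.
$$
This is \eqref{PB} with $K=H^2L$.
\end{proof}

\begin{lemma}\label{compare}
$(DN)$ implies $(DN)_M$, and $(\Omega)$ implies $(\Omega)_M$. If $M_p$ satisfies $(M.2)^*$, both converses hold.
\end{lemma}
\begin{proof}
The first assertion follows from $p>q$ on $G_H$ and the inequalities
$$
\sqrt{w_Nw_K}\leq2^qw_N+2^{-q}w_K,\qquad v_n^{1-\theta}v_k^\theta\leq L^{-q}v_n+L^{q(1-\theta)/\theta}v_k.
$$
Under $(M.2)^*$, for every $H>1$ there is $J\in\Z_+$ with $(Jq,q)\in G_H$ for all $q\geq1$.

If $(DN)_M$ holds, use \eqref{iter} with $L>N$ and $\varepsilon=H^{-J}$. We get $w_L\leq C(\rho w_N+\rho^{-1}w_K)$ for $\rho=H^{Jq}$, $q\geq1$, and hence for all $\rho\geq1$ with a larger $C$. The choice $\rho=(w_K/w_N)^{1/2}$ gives $(DN)$.

If $(\Omega)_M$ holds, take $L=2$ and define $\sigma>0$ by $2^\sigma=H^J$. In the same way, $v_l\leq C(\rho^{-1}v_n+\rho^\sigma v_k)$ for all $\rho\geq1$. The choice $\rho=(v_n/v_k)^\theta$ with $\theta=1/(1+\sigma)$ gives $(\Omega)$.
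\end{proof}

\subsection{Norm estimates}
The next lemma provides the test functions for the necessity proof.

\begin{lemma}\label{test}
Let $\psi\in C^\infty(\R^d)$ with $\psi(0)=1$. For $x\in\R^d$ and $\xi\in\R$ put $\psi_{x,\xi}(y)=e^{i\xi y_1}\psi(y-x)$. Then, for all $h>0$, $t\geq0$, and every positive function $w$,
$$
w(x)e^{M(ht/2)}\leq\sup_{|\xi|\leq t}\|\psi_{x,\xi}\|_{h,w}\leq e^{M(2ht)}\|T_x\psi\|_{2h,w}.
$$
\end{lemma}
\begin{proof}
The upper bound follows from the Leibniz rule, together with $|\xi|^j\leq(2h)^{-j}M_je^{M(2ht)}$ and $M_jM_{p-j}\leq M_p$. For the lower bound, note that
$$
\xi\mapsto i^{-p}e^{-i\xi x_1}\partial_1^p\psi_{x,\xi}(x)
$$
is a monic polynomial of degree $p$. By Chebyshev's inequality for monic polynomials, applied to its real part, its maximum modulus on $[-t,t]$ is at least $(t/2)^p$. Multiply by $h^pw(x)/M_p$ and take the supremum over $p$.
\end{proof}

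For sufficiency we need a standard form of the inequalities of Bernstein and Jackson. We include the proof because the dependence of the constants on the order matters.

\begin{lemma}\label{kernel}
There are a Schwartz function $\phi$ on $\R^d$ and $c_0\geq1$ such that the dilates $\phi_R=R^d\phi(R\,\cdot)$, $R>0$, satisfy $\|\phi_R^{(\gamma)}\|_{L^1}\leq c_0(c_0R)^{|\gamma|}$ for all $\gamma\in\N^d$, and
$$
\Big|g(0)-\int_{\R^d}g\phi_R\Big|\leq c_0(2R)^{-j}\max_{|\gamma|=j}\|g^{(\gamma)}\|_\infty
$$
for all $j\in\N$ and all smooth $g$ that are bounded with all their derivatives.
\end{lemma}
\begin{proof}
By scaling we may take $R=1$. Let $\theta$ be a Schwartz function on $\R$ with $\int\theta=1$ and compactly supported Fourier transform. The function $\kappa(t)=1_{(0,\infty)}(t)-\int_{-\infty}^t\theta$ is integrable and $\kappa'=\delta-\theta$. After dilating $\theta$ we have $\|\kappa\|_{L^1}\leq1/2$. Choose an even Schwartz function $\eta$ with compactly supported Fourier transform and $\eta*\theta=\theta$. If $u$ and its derivatives are bounded on $\R$, then $u-\eta*u=\kappa*(u'-\eta*u')$. Iterating,
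$$
\|u-\eta*u\|_\infty\leq2^{-j}(1+\|\eta\|_{L^1})\|u^{(j)}\|_\infty.
$$
Let $\phi=\eta\otimes\cdots\otimes\eta$. Convolving in one variable at a time gives the second estimate, for any $c_0\geq d(1+\|\eta\|_{L^1})^d$. For the first, write $\phi=\phi*\tilde\phi$ with a Schwartz function $\tilde\phi$. Then $\|\partial_i\phi^{(\gamma)}\|_{L^1}\leq\|\partial_i\tilde\phi\|_{L^1}\|\phi^{(\gamma)}\|_{L^1}$, and we iterate.
\end{proof}

The following interpolation inequality is the main step. It is essential that $c$ does not depend on $h_1$ and $h_2$.

\begin{proposition}\label{interp}
There is $c\geq1$, depending only on $d$, with the following property. Let $h>0$ and $h_1\geq h_2>0$, let $u,u_1,u_2,\tilde u_1,\tilde u_2$ be positive functions on $\R^d$, and let $\psi\in C^\infty(\R^d)$ with $\psi(0)=1$. Suppose that, for all $x\in\R^d$ and $t\geq0$,
\begin{align}
\|T_x\psi\|_{h_1,u_\nu}&\leq C_1\tilde u_\nu(x),\qquad\nu=1,2,\label{hyp1}\\
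u(x)e^{M(ht)}&\leq C_2\max_{\nu=1,2}u_\nu(x)e^{M(h_\nu t)}.\label{hyp2}
\end{align}
Then, for all $\varphi\in C^\infty(\R^d)$,
$$
\|\varphi\|_{h/c,u}\leq c\,C_1C_2\max_{\nu=1,2}\|\varphi\|_{h_\nu,\tilde u_\nu}.
$$
\end{proposition}
\begin{proof}
We may assume that the last maximum equals $1$. Fix $x\in\R^d$ and $\alpha\in\N^d$, and let $p=|\alpha|$. Put $f(t)=\varphi(x+t)$, $\chi(t)=\psi(-t)$, and $U_\nu=C_1/u_\nu(x)$. Evaluating the derivatives of $T_{x+t}\psi$ at $x$, we get from \eqref{hyp1}
$$
|\chi^{(\gamma)}(t)|\leq U_\nu h_1^{-|\gamma|}M_\gamma\,\tilde u_\nu(x+t).
$$
Hence
\begin{equation}\label{product}
|f^{(\beta)}(t)\chi^{(\gamma)}(t)|\leq U_\nu h_\nu^{-|\beta|}h_1^{-|\gamma|}M_\beta M_\gamma,\qquad t\in\R^d,\ \beta,\gamma\in\N^d,\ \nu=1,2.
\end{equation}
Set $F_\nu(R)=U_\nu e^{-M(h_\nu R)}$. By \eqref{hyp2} and the definition of $M(\cdot)$,
\begin{equation}\label{defS}
R^p\min\{F_1(R),F_2(R)\}\leq S:=\frac{C_1C_2h^{-p}M_p}{u(x)},\qquad R\geq0.
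\end{equation}
It suffices to prove $|f^{(\alpha)}(0)|\leq c^{p+1}S$. For $p=0$ this follows from \eqref{product} and from \eqref{defS} with $R=0$.

Let $p\geq1$ and $R_\nu=m_p/h_\nu$, so that $R_1\leq R_2$. By \eqref{product} and \eqref{attained},
$$
|f^{(\alpha)}(0)|\leq U_\nu h_\nu^{-p}M_p=R_\nu^pF_\nu(R_\nu),\qquad\nu=1,2.
$$
We are therefore done if $F_1(R_1)\leq F_2(R_1)$ or $F_2(R_2)\leq F_1(R_2)$. In the remaining case there is, by continuity, $R\in(R_1,R_2)$ with $F_1(R)=F_2(R)$. Put $q=m(h_2R)$ and $r=m(h_1R)$. Since $h_2R<m_p<h_1R$, we have $q<p\leq r$, and \eqref{attained} gives
\begin{equation}\label{contact}
U_2h_2^{-q}M_q=R^qF_2(R)\leq R^{q-p}S,\qquad U_1h_1^{-r}M_r=R^rF_1(R)\leq R^{r-p}S.
\end{equation}

We apply Lemma \ref{kernel} to $g=f^{(\alpha)}\chi$, all of whose derivatives are bounded by \eqref{product}. For $|\gamma|=r-p$, the Leibniz rule, \eqref{product} with $\nu=1$, and \eqref{contact} yield
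$$
\|g^{(\gamma)}\|_\infty\leq2^{r-p}U_1h_1^{-r}M_r\leq(2R)^{r-p}S.
$$
Consequently $|f^{(\alpha)}(0)-\int g\phi_R|\leq c_0S$.

It remains to estimate the integral. Choose $\beta\leq\alpha$ with $|\beta|=q$ and integrate by parts. No boundary terms appear, by \eqref{product} and the rapid decay of $\phi$. For $|\gamma|\leq p$ we have $h_1^{-|\gamma|}M_\gamma\leq(m_p/h_1)^{|\gamma|}\leq R^{|\gamma|}$. Thus \eqref{product} with $\nu=2$ gives
\begin{align*}
\Big|\int g\phi_R\Big|=\Big|\int f^{(\beta)}\,\partial^{\alpha-\beta}(\chi\phi_R)\Big|
&\leq U_2h_2^{-q}M_q\sum_{\gamma\leq\alpha-\beta}\binom{\alpha-\beta}{\gamma}R^{|\gamma|}c_0(c_0R)^{p-q-|\gamma|}\\
&\leq c_0(1+c_0)^{p-q}S.
\end{align*}
The result follows with $c=2(1+c_0)$.
\end{proof}

\subsection{Characterization of completeness}
We can now prove the two main theorems.

\begin{theorem}\label{main-R}
Let $M_p$ be a weight sequence and let $\W$ be an increasing weight system admitting a window. The following statements are equivalent:
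\begin{itemize}
\item[$(i)$] $\W$ satisfies $(DN)_M$.
\item[$(ii)$] $\BW$ is boundedly retractive.
\item[$(iii)$] $\BW$ is complete.
\item[$(iv)$] $\BW$ is regular.
\item[$(v)$] $\BW$ satisfies $(wQ)$.
\end{itemize}
If $M_p$ satisfies $(M.2)^*$, they are also equivalent to $(DN)$ for $\W$.
\end{theorem}
\begin{proof}
By Theorem \ref{known} and Lemmas \ref{phase} and \ref{compare}, it suffices to show that $(v)$ is equivalent to \eqref{PR}. Let $\psi$, $h_0$, and $N\mapsto N'$ be as in \eqref{win-R}.

Assume $(v)$ and fix $n$ with $2/n\leq h_0$. By Lemma \ref{test}, the functions $\psi_{x,\xi}$ belong to the $n$-th step. Let $l$ and $N$ be given by $(wQ)$. For all $k>l$ and $L$ there are $K$ and $C$ such that
$$
\|\psi_{x,\xi}\|_{1/l,w_L}\leq C\big(\|\psi_{x,\xi}\|_{1/n,w_N}+\|\psi_{x,\xi}\|_{1/k,w_K}\big)
$$
for all $x$ and $\xi$. Take the supremum over $|\xi|\leq2lt$. Lemma \ref{test} and \eqref{win-R} give
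$$
w_L(x)e^{M(t)}\leq C'\big(w_{N'}(x)e^{M(4lt/n)}+w_{K'}(x)e^{M(4lt/k)}\big).
$$
As $k$ can be arbitrarily large, this is \eqref{PR} with $H=4l/n$.

Assume \eqref{PR}, with $N$ and $H$ as there. Let $n\geq1/h_0$ and choose $l>cHn$, with $c$ from Proposition \ref{interp}. Given $k>l$ and $L$, apply \eqref{PR} with $\varepsilon=Hn/k$ and replace $t$ by $t/(Hn)$. We obtain \eqref{hyp2} with
$$
(h,u)=(1/(Hn),w_L),\qquad(h_1,u_1)=(1/n,w_N),\qquad(h_2,u_2)=(1/k,w_K).
$$
By \eqref{win-R}, condition \eqref{hyp1} holds with $\tilde u_1=w_{N'}$ and $\tilde u_2=w_{K'}$. Hence
$$
\|\varphi\|_{1/l,w_L}\leq C'\big(\|\varphi\|_{1/n,w_{N'}}+\|\varphi\|_{1/k,w_{K'}}\big),
$$
which is $(wQ)$.
\end{proof}

\begin{theorem}\label{main-B}
Let $M_p$ be a weight sequence and let $\V$ be a decreasing weight system admitting a window. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\V$ satisfies $(\Omega)_M$.
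\item[$(ii)$] $\BV$ is boundedly retractive.
\item[$(iii)$] $\BV$ is complete.
\item[$(iv)$] $\BV$ is regular.
\item[$(v)$] $\BV$ satisfies $(wQ)$.
\end{itemize}
If $M_p$ satisfies $(M.2)^*$, they are also equivalent to $(\Omega)$ for $\V$.
\end{theorem}
\begin{proof}
Take $L=2$ and $q$ large in $(\Omega)_M$. We find that $v_l\leq\varepsilon v_n+C_\varepsilon v_k$ for every $\varepsilon>0$. Thus $(i)$ implies that $\V$ is regularly decreasing. By Theorem \ref{known} and Lemmas \ref{phase} and \ref{compare}, it now suffices to show that $(v)$ is equivalent to \eqref{PB}. Let $\psi$ and $n\mapsto n'$ be as in \eqref{win-B}.

Assume $(v)$ and let $n$ be given. The functions $\psi_{x,\xi}$ belong to the $n'$-th step. Let $l>n'$ and $N$ be given by $(wQ)$ for this step. For $k>l$ and $L\geq1$ there are $K$ and $C$ such that
$$
\|\psi_{x,\xi}\|_{4NL,v_l}\leq C\big(\|\psi_{x,\xi}\|_{N,v_{n'}}+\|\psi_{x,\xi}\|_{K,v_{k'}}\big)
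$$
for all $x$ and $\xi$. Take the supremum over $|\xi|\leq t/(2N)$. Lemma \ref{test} and \eqref{win-B} give
$$
v_l(x)e^{M(Lt)}\leq C'\big(v_n(x)e^{M(t)}+v_k(x)e^{M(Kt/N)}\big),
$$
and \eqref{PB} follows.

Assume \eqref{PB}. Given $n$, let $l>n'$ be the index that \eqref{PB} associates with $n'$. Given $k>l$ and $L\geq1$, apply \eqref{PB} with $k'$ and $cL$. We obtain $K>1$ such that \eqref{hyp2} holds with
$$
(h,u)=(cL,v_l),\qquad(h_1,u_1)=(K,v_{k'}),\qquad(h_2,u_2)=(1,v_{n'}).
$$
By \eqref{win-B}, condition \eqref{hyp1} holds with $\tilde u_1=v_k$ and $\tilde u_2=v_n$. Proposition \ref{interp} gives
$$
\|\varphi\|_{L,v_l}\leq C'\big(\|\varphi\|_{1,v_n}+\|\varphi\|_{K,v_k}\big),
$$
which is $(wQ)$.
\end{proof}

\begin{remark}
Condition $(M.2)^*$ holds for the quasianalytic sequences $p!^s$, $0<s\leq1$. It holds for $m_p=p\log^2(p+1)$, which is non-quasianalytic but not strongly so. It also holds for $M_p=2^{p^2}$, which fails $(M.2)$. None of these is covered by the converse implications in \cite{DV}.
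\end{remark}

\subsection{Optimality}
We show that neither $(M.2)^*$ nor the window can be omitted. In this subsection the weights are indexed by $\N=\{0,1,\dots\}$, and $\iota:\Z_+\to\N$ is a map taking each value infinitely often.

\begin{proposition}\label{ex-star}
Suppose that $M_p$ does not satisfy $(M.2)^*$. Then there are weight systems $\W$ and $\V$, both admitting windows, such that $\BW$ and $\BV$ are complete, $\W$ does not satisfy $(DN)$, and $\V$ does not satisfy $(\Omega)$.
\end{proposition}
\begin{proof}
For each $j\geq1$ there is $r_j\geq1$ with $m_{j^2r_j}<2m_{r_j}$. Therefore
\begin{equation}\label{gap}
(p,q)\in G_2\ \text{ and }\ q\geq r_j\quad\Longrightarrow\quad p>j^2r_j.
\end{equation}
Put $u_j(x)=\big((j+j^2)r_j-\log(1+|x-x_j|)\big)_+$. Here the points $x_j$ are chosen so that the supports of the $u_j$ are disjoint and form a locally finite family. Let $f_j=\min\{u_j,jr_j\}$ and $g_j=u_j-f_j$. Then $0\leq g_j\leq j^2r_j$, and $g_j(x)>0$ implies $f_j(x)=jr_j$. Define
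$$
\log w_N=N\sum_jf_j+\sum_{\iota(j)<N}g_j,\qquad v_n=1/w_n.
$$
We have $|u_j(x+t)-u_j(x)|\leq\log(1+|t|)$, and $\log w_N$ is a supremum of $(N+1)$-Lipschitz functions of the individual $u_j$. Hence $|\log w_N(x+t)-\log w_N(x)|\leq(N+1)\log(1+|t|)$, and windows exist by Lemma \ref{windows}$(d)$.

We verify $(DN)_M$ and $(\Omega)_M$, so that the spaces are complete by Theorems \ref{main-R} and \ref{main-B}. All weights equal $1$ outside the supports. It is thus enough to consider $x\in\operatorname{supp}u_j$, and we write $f=f_j(x)$ and $g=g_j(x)$.

Take $N=0$ and $H=e^2$, and note that $w_0=1$. Given $L\geq1$, take $K=2L$ and let $(p,q)\in G_H$. If $q\leq Lf$, then $w_L(x)\leq2^{-q}w_K(x)$. If $q>Lf$, then $g<p$: either $g=0$, or $q>jr_j$ and \eqref{gap} applies. Hence $\log w_L(x)\leq Lf+g\leq2p$. This proves $(DN)_M$.

Given $n$, take $l=n+1$. Given $k>l$ and $L\geq1$, put $\lambda=\max\{1,\log L\}$ and $H=e^{k\lambda+1}$, and let $(p,q)\in G_H$. If $\lambda q\leq f$, then $v_l(x)\leq L^{-q}v_n(x)$. If $\lambda q>f$ and $j\geq\lambda$, then $g<p$: either $g=0$, or $q>jr_j/\lambda\geq r_j$. For $j<\lambda$, $g$ is bounded by a constant $C_\lambda$. Hence, whenever $\lambda q>f$,
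$$
\log\frac{v_l(x)}{v_k(x)}\leq kf+g\leq p\log H+C_\lambda.
$$
This proves $(\Omega)_M$.

Finally, let $N$ be arbitrary and $K>N+1$. As $j\to\infty$ with $\iota(j)=N$,
$$
\log\frac{w_{N+1}^2}{w_Nw_K}(x_j)\geq j^2r_j-Kjr_j\to\infty,
$$
so $(DN)$ fails. For $l\geq 1$ and $\iota(j)=l$ we have $\log(v_0/v_l)(x_j)=ljr_j$ and $\log(v_l/v_{l+1})(x_j)\geq j^2r_j$. So $(\Omega)$ fails for $n=0$.
\end{proof}

The second example rests on the classical propagation of smallness in quasianalytic classes. We place an obstruction to $(DN)_M$ and $(\Omega)_M$ in a region where all functions of the space are already small.

\begin{proposition}\label{ex-qa}
Suppose that $M_p$ is quasianalytic. Then there are weight systems $\W$ and $\V$, both satisfying the translation condition, such that $\BW$ and $\BV$ are non-trivial and complete, $\W$ does not satisfy $(DN)_M$, and $\V$ does not satisfy $(\Omega)_M$.
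\end{proposition}
\begin{proof}
We claim that for each $j\geq1$ there is $\lambda_j\geq1$ with the following property. If $h\in[1/j,j]$, $\|\varphi\|_{h,1}\leq1$, and $|\varphi|\leq e^{-\lambda_j}$ on the unit ball, then
\begin{equation}\label{small}
(h/2)^{|\alpha|}|\varphi^{(\alpha)}(x)|\leq e^{-j}M_\alpha,\qquad\alpha\in\N^d,\ |x|\leq5j.
\end{equation}
For $|\alpha|\geq2j$ this is automatic. If the claim were false, there would be $\alpha$ with $|\alpha|<2j$ and functions $\varphi_\nu$ with $\|\varphi_\nu\|_{1/j,1}\leq1$, tending to zero on the unit ball, such that
$$
\sup_{|x|\leq5j}|\varphi_\nu^{(\alpha)}(x)|\geq e^{-j}(2/j)^{|\alpha|}M_\alpha.
$$
By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^\infty(\R^d)$ to some $\varphi\neq0$ with $\|\varphi\|_{1/j,1}\leq1$ that vanishes on the unit ball. This contradicts the Denjoy-Carleman theorem on lines through the origin.

Choose $x_j=\rho_je_1$ with $\rho_j\geq2j+e^{2j\lambda_j}$ and $\rho_{j+1}\geq\rho_j+10(j+1)$. Let $y_j=x_j+4je_1$. For $s\in\Z$ define
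$$
\log u_s(x)=\sup_j\lambda_j(j+s-|x-x_j|)_+,\qquad b_j(x)=(j-|x-y_j|)_+,
$$
and set, with empty suprema ignored,
$$
w_N=\max\Big\{u_N,\ \sup_{\iota(j)<N}e^{b_j}\Big\},\qquad v_n=\max\Big\{u_{-n},\ \sup_{\iota(j)\geq n}e^{b_j}\Big\}.
$$
The suprema are locally finite, so these are weight systems. They satisfy the translation condition, since $u_s(x+t)\leq u_{s+d}(x)$ for $t\in[-1,1]^d$ and the $b_j$ are $1$-Lipschitz. By the choice of the $\rho_j$, every weight is $O(1+|x|)$. Hence both spaces contain the function in \eqref{bandlim}.

Let $s\in\Z$, $h>0$, and $\|\varphi\|_{h,u_s}\leq1$. We have $u_s\geq1$ everywhere, and $u_s(x)\geq e^{\lambda_j}$ if $|x-x_j|\leq1$ and $j\geq2-s$. So \eqref{small} applies to $\varphi(x_j+\cdot)$ for all $j\geq j_0:=\max\{h,1/h,2-s\}$. Since $b_j\leq j$, and $b_j(x)=0$ for $|x-x_j|\geq5j$, we get $\|\varphi\|_{h/2,e^{b_j}}\leq e^{j_0}$ for every $j$. It follows that
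$$
\|\varphi\|_{h/2,w_N}\leq C\|\varphi\|_{h,u_N}\leq C\|\varphi\|_{h,w_N},\qquad\|\varphi\|_{h/2,v_n}\leq C\|\varphi\|_{h,u_{-n}}\leq C\|\varphi\|_{h,v_n},
$$
with $C$ independent of $\varphi$. Thus $\W$ and $(u_N)_N$ define the same $(LF)$-space, and so do $\V$ and $(u_{-n})_n$. As $\log u_s$ is convex in $s$, the system $(u_N)_N$ satisfies $(DN)$ and $(u_{-n})_n$ satisfies $(\Omega)$. Both spaces are complete by Theorem \ref{known}$(c)$.

For fixed $s$ we have $u_s(y_j)=1$ for all large $j$, and the $b_j$ have disjoint supports. Apply $(DN)_M$ with $L=N+1$ at the points $y_j$ with $\iota(j)=N$. Or apply $(\Omega)_M$ with $n=0$, $k=l+1$, and $L=2$ at the points $y_j$ with $\iota(j)=l$. In either case we would get
$$
e^j\leq C(H^p+2^{-q}e^j),\qquad(p,q)\in G_H,
$$
for infinitely many $j$. This is false once $(p,q)$ is fixed with $C2^{-q}\leq1/2$.
\end{proof}

Lemmas \ref{windows}$(a)$ and \ref{compare}, the two main theorems, and the two examples together give the following.

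\begin{corollary}\label{optimal}
For a weight sequence $M_p$ the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $M_p$ is non-quasianalytic and satisfies $(M.2)^*$.
\item[$(ii)$] $(DN)$ holds for every $\W$ that satisfies the translation condition and for which $\BW$ is non-trivial and complete.
\item[$(iii)$] $(\Omega)$ holds for every $\V$ that satisfies the translation condition and for which $\BV$ is non-trivial and complete.
\end{itemize}
If only weight systems admitting a window are considered in $(ii)$ and $(iii)$, each of these two statements is equivalent to $(M.2)^*$.
\end{corollary}

\subsection{The spaces $\mathcal{O}_C$}
Let $A_p$ be a second weight sequence. As in \cite{DV}, $\OB$ is the space $\BV$ for $v_n=e^{-A(n\,\cdot)}$, and $\OR$ is the space $\BW$ for $w_N=e^{-A(\cdot/N)}$, where $n,N\geq1$.

\begin{theorem}\label{OC}
Let $M_p$ and $A_p$ be weight sequences satisfying $(M.2)$.
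\begin{itemize}
\item[$(a)$] If $\SB\neq\{0\}$, then $\OB$ is complete if and only if
\begin{equation}\label{OC-B}
\forall\Lambda\geq1\,\exists H>1\,\forall p,q\geq1:\quad m_p\geq Hm_q\ \Rightarrow\ a_p\geq\Lambda a_q.
\end{equation}
\item[$(b)$] If $\SR\neq\{0\}$, then $\OR$ is complete if and only if
\begin{equation}\label{OC-R}
\exists H>1\,\forall\Lambda\geq1\,\exists q_0\,\forall p,q\geq q_0:\quad m_p\geq Hm_q\ \Rightarrow\ a_p\geq\Lambda a_q.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Windows exist by \eqref{subadd} and Lemma \ref{windows}$(b)$. So we must show that $(\Omega)_M$ is equivalent to \eqref{OC-B} and that $(DN)_M$ is equivalent to \eqref{OC-R}. Condition $(M.2)$ gives
$$
a_p^p\leq A_{2p}/A_p\leq C_0H_0^{2p}A_p,\qquad a_{2p}^{2p}\leq C_0H_0^{4p}A_{2p}\leq C_0^2H_0^{6p}a_p^{2p},
$$
and likewise for $M_p$. Hence there is $B\geq2$ with
\begin{equation}\label{B}
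e^{A(a_p)}\leq B^p,\qquad a_{2p}\leq Ba_p,\qquad m_{2p}\leq Bm_p,\qquad p\geq1.
\end{equation}
We also use that all weights are at most $1$, and that $A(3t)-A(t)\geq a(t)$ by \eqref{incr}.

$(a)$ Assume \eqref{OC-B} and take $l=3n$. Given $k>l$ and $L\geq1$, choose $J\in\Z_+$ with $J\geq\log L$. By \eqref{B} and \eqref{OC-B} there is $H\geq B$ such that $ka_{Jq}\leq a_p$ on $G_H$. If $|x|\geq a_{Jq}$, then $v_l(x)\leq e^{-Jq}v_n(x)\leq L^{-q}v_n(x)$. Otherwise $k|x|\leq a_p$, so $v_l(x)\leq1\leq B^pv_k(x)$. This proves $(\Omega)_M$.

Conversely, apply $(\Omega)_M$ with $n=1$, $k\geq3\Lambda l$, and $L=2B$, at a point with $|x|=a_q/l$. We may assume $C\geq1$. Since $v_l(x)\geq B^{-q}$, we have $CL^{-q}v_1(x)\leq v_l(x)/2$ for large $q$. For such $q$ and $(p,q)\in G_H$,
$$
a(\Lambda a_q)\leq A(3\Lambda a_q)-A(a_q)\leq\log\frac{v_l(x)}{v_k(x)}\leq\log(2CH^p)<Jp,
$$
where $J$ is an integer larger than $\log(2CH)$. This means that $a_{Jp}>\Lambda a_q$. By \eqref{B} there is $H'>1$ with $Hm_{2Jp}\leq H'm_p$ for all $p$. Let $(r,q)\in G_{H'}$ with $q$ large, in particular $q\geq J$, and put $p=\lfloor r/J\rfloor$. Then $r\leq2Jp$, so $(p,q)\in G_H$ and $a_r\geq a_{Jp}>\Lambda a_q$. The finitely many remaining values of $q$ are covered by enlarging $H'$, since $a_r\to\infty$.

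$(b)$ Assume \eqref{OC-R}, where we may take $H\geq B$. Let $N=1$ and, given $L$, let $K=3L$. Let $(p,q)\in G_H$ with $q$ so large that $a_p\geq Ka_q$. If $|x|\leq a_p$, then $w_L(x)\leq1\leq B^pw_1(x)$. Otherwise $|x|/K\geq a_q$, so $w_L(x)\leq e^{-q}w_K(x)$. Bounded values of $q$ are covered by $w_L\leq w_K$ and a large $C$. This proves $(DN)_M$.

Conversely, apply \eqref{iter} with $L\geq2HN$ and $\varepsilon=1/(2B)$, at a point with $|x|=2HNa_p$. By \eqref{incr},
$$
\log\frac{w_L(x)}{w_N(x)}\geq A(2Ha_p)-A(a_p)\geq p\log(2H).
$$
For $(p,q)\in G_H$ with $q$ large we thus have $CH^pw_N(x)\leq w_L(x)/2$. It follows that
$$
e^{-A(x/L)}=w_L(x)\leq2C(2B)^{-q}<B^{-q}\leq e^{-A(a_q)}
$$
for large $q$. Hence $|x|/L>a_q$, that is, $a_p>La_q/(2HN)$. Since $L$ can be arbitrarily large, \eqref{OC-R} follows.
\end{proof}

\begin{remark}\label{diag}
For $A_p=M_p$, condition \eqref{OC-B} always holds. Condition \eqref{OC-R} always fails, because by \eqref{B} the least $p$ with $m_p\geq Hm_q$ satisfies $m_p\leq BHm_q$. On the other hand, \eqref{OC-R} holds with $H=2$ for $m_p=\log(p+e)$ and $a_p=p^2$. In that case $\SB$ is non-trivial, as it contains the Fourier transforms of the compactly supported functions of class $(p!^2)$. The special role of logarithmic sequences was observed for multiplier spaces in \cite[Example 3.7]{DN1}.
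\end{remark}

\section{The dual spaces}\label{sect-dual}
For an $(LF)$-space $E$, let $E'_{bs}$ be its dual with the topology of uniform convergence on the sets that are bounded in some step. By Grothendieck's factorization theorem, this topology does not depend on the choice of the steps. Consider the decay conditions
\begin{equation}\label{decay}
\forall N\,\exists L:\ w_N/w_L\to0\text{ at }\infty,\qquad\qquad\forall n\,\exists l:\ v_l/v_n\to0\text{ at }\infty.
\end{equation}
Under them, $\BW$ and $\BV$, respectively, are inductive limits of Fr\'echet-Schwartz spaces, for any weight sequence \cite[Props.\ 3.4 and 3.5]{DV}. The next theorem extends the characterizations in \cite[Thms.\ 4.28 and 4.29]{DV} to all weight sequences.

\begin{theorem}\label{dual}
Let $M_p$ be a weight sequence and let $E=\BW$ (respectively $E=\BV$). Suppose that the weight system admits a window and satisfies \eqref{decay}. The following statements are equivalent:
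\begin{itemize}
\item[$(i)$] $\W$ satisfies $(DN)_M$ (respectively $\V$ satisfies $(\Omega)_M$).
\item[$(ii)$] $E'_{bs}$ is ultrabornological.
\item[$(iii)$] $E'_{bs}$ is barrelled.
\item[$(iv)$] $E'_{bs}$ is the strong dual of $E$.
\end{itemize}
\end{theorem}
\begin{proof}
If $(i)$ holds, $E$ is regular and complete by Theorems \ref{main-R} and \ref{main-B}. Regularity gives $(iv)$. As in \cite{DV}, $(ii)$ then follows from Schwartz' theorem that complete Schwartz spaces have ultrabornological strong duals \cite[p.\ 43]{Schwartz}. The implication $(ii)\Rightarrow(iii)$ is general.

Assume $(iii)$ or $(iv)$, and let $D\subseteq E$ be bounded. Its polar $D^\circ$ is a barrel in $E'_{bs}$ and a strong neighborhood of zero. In either case it is a neighborhood of zero in $E'_{bs}$. Hence $D^\circ\supseteq D_1^\circ$ for some absolutely convex compact subset $D_1$ of a Fr\'echet-Schwartz step. Since $D_1$ is closed in $E$, the bipolar theorem gives $D\subseteq D_1$. So $E$ is regular, and $(i)$ follows from Theorems \ref{main-R} and \ref{main-B}.
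\end{proof}

We finish with spaces of convolutors, under the standing assumptions of \cite[Sect.\ 4]{DV}:
\begin{equation}\label{standing}
M_p\text{ and }A_p\text{ satisfy }(M.2),\qquad\big(p!/(M_pA_p)\big)^{1/p}\to0,\qquad\SB\neq\{0\}.
\end{equation}
For $X=\SB$ or $X=\SR$, let $C(X)$ be the space of all $f\in X'$ with $f*X\subseteq X$. It carries the topology induced by the map $f\mapsto(\varphi\mapsto f*\varphi)$ into $L_b(X,X)$. By \cite[Thms.\ 4.19, 4.20, 4.24, and 4.25]{DV}, the space $C(X)$ equals $E'_{bs}$ as a locally convex space, where $E=\OB$ or $E=\OR$, respectively. The weight systems involved satisfy \eqref{decay}, since $A(3t)-A(t)\geq a(t)\to\infty$. Theorems \ref{OC} and \ref{dual} and Remark \ref{diag} therefore yield the following classification.

\begin{corollary}\label{conv}
Assume \eqref{standing}. The space $C(\SB)$ is ultrabornological, or equivalently barrelled, if and only if \eqref{OC-B} holds. The space $C(\SR)$ is ultrabornological, or equivalently barrelled, if and only if \eqref{OC-R} holds. In particular, for $A_p=M_p$ the first space is always ultrabornological and the second is never barrelled.
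\end{corollary}

Corollaries 4.30 and 4.31 of \cite{DV} settle the case in which $M_p$ satisfies $(M.3)$. The case in which $A_p$ satisfies $(M.2)^*$ corresponds, through the Fourier transform, to the results on multiplier spaces in \cite{DN1,DN2}. Corollary \ref{conv} requires neither assumption.

\end{document}
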